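\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{tubetheorem}{Theorem \ref*{Tube}}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\h}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\vol}{vol}

\title[A Short Proof of the Systole Bound]{A Short Proof of the Systole Bound for Triangulated Hyperbolic $n$-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Scull proved that if a closed or finite volume hyperbolic $n$-manifold $(n\geq 3)$ is triangulated by $t$ $n$-simplices, then its systole has length $R\geq 2^{-(nt)^{O(n^4t)}}$. We give a short elementary proof, which for orientable manifolds yields the stronger bounds
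\[ R\geq \frac{1}{(4200\,t\,3^{6t})^{2}}\quad (n=3), \qquad R\geq \frac{1}{(50n)^{3n}\,t^{3}}\quad (n\geq 4). \]
The proof compares a tube around the systole with the volumes and areas of straight simplices. It uses neither rigidity nor real algebraic geometry, and it treats closed and cusped manifolds together.
\end{abstract}

\maketitle

\section{Introduction}\label{SecIntro}

A negatively curved manifold with a very short closed geodesic is forced to be large in other ways. In dimension at least $4$, volume detects this, a phenomenon which goes back to Gromov \cite{Gromov78}. In dimension $3$ it does not, since Dehn filling produces hyperbolic manifolds of bounded volume with arbitrarily short geodesics \cite{Thurston78}. In all these dimensions, however, a short geodesic is the core of a wide embedded tube. We shall prove this in the following explicit form. By a \emph{systole} we mean a shortest closed geodesic.

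\begin{tubetheorem}
Let $M$ be an orientable finite volume hyperbolic $n$-manifold $(n\geq 3)$ with a systole of length $R$. Put $m=\lceil n/2\rceil$ and $r=\frac1m\log(1/R)-\log(25n)$. If $r>0$, then the open tube of radius $r$ around the systole is embedded.
\end{tubetheorem}

Results of this kind are classical, and we claim no novelty for the method, which combines Dirichlet approximation with Zassenhaus' commutator argument. Buser \cite[\S 4]{Buser80} obtained tubes whose volume grows like the same power of $1/R$ as ours (see the summary in \cite[\S 2]{FortierBourquePetri}). Related estimates are due to Meyerhoff \cite{Meyerhoff87} and Reznikov \cite{Reznikov95}.

Our subject is a theorem of Scull, according to which the size of a triangulation detects short geodesics in every dimension $n\geq 3$.

\begin{theorem}[Scull \cite{Scull21}]\label{ScullThm}
If a closed or finite volume hyperbolic $n$-manifold $(n\geq3)$ has a triangulation with $t$ $n$-simplices, possibly semi-ideal, then its systole length satisfies
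\[ R\geq \frac{1}{2^{(nt)^{O(n^4t)}}}. \]
\end{theorem}

Scull's proof bounds the edge lengths of a straightened triangulation. It encodes the holonomy by polynomial inequalities, isolates the right solutions using the rigidity theorems of Calabi--Weil, Garland--Raghunathan and Mostow--Prasad, and bounds one solution by a theorem of Grigoriev and Vorobjov. It also needs an estimate of the Margulis constant and further arguments for cusps.

We never bound an edge length. Straight simplices of dimension at least $2$ have bounded volume however long their edges are, and this turns out to be enough. All of the tools just listed can then be dropped, and the bound improves.

\begin{theorem}\label{Main}
If the manifold in Theorem \ref{ScullThm} is orientable, then
\[ R\geq \frac{1}{(4200\,t\,3^{6t})^{2}}\quad \text{if } n=3, \qquad R\geq \frac{1}{(50n)^{3n}\,t^{3}}\quad \text{if } n\geq 4. \]
\end{theorem}

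\begin{remark}
The orientation cover of a non-orientable manifold has $2t$ $n$-simplices and systole length at most $2R$. Theorem \ref{Main} therefore gives $\log(1/R)\leq O(t+n\log n)$ in all cases, which implies Theorem \ref{ScullThm}. Accordingly, $M=\Gamma\backslash\h^n$ will always be orientable, complete and of finite volume, with $n\geq 3$.
\end{remark}

For $n\geq4$ our argument combines a tube volume estimate like those of Buser and Reznikov with Thurston's straightening \cite[\S 6.1]{Thurston78}. Scull notes that Reznikov's theorem does not suffice because its constant depends on $n$ in an unspecified way. Theorem \ref{Tube} removes that obstacle.

For $n=3$ the closest earlier work is that of Agol and Liu \cite[\S\S 3.2 and 9]{AgolLiu12}. Building on Cooper \cite{Cooper99} and White \cite{White01}, they bound the diameter of a closed hyperbolic $3$-manifold linearly in the length of a presentation of its fundamental group. This gives $R\geq 2^{-O(t)}$ in the closed case. We borrow two ideas from these papers. White observed that at most one lift of a tube meets all three sides of a straight triangle. Agol and Liu used this, together with linear algebra, to find relative $2$-cycles of exponentially bounded area, which they compared with a meridian disc.

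Those arguments cut a $2$-complex along the boundary of the tube, and finish with surgery on the complex or with a factorisation through an extended drilling. We avoid these steps by lifting the triangulation to a solid torus cover, where whole triangles can be used. A large meridian disc then supplies a non-trivial relative cycle, whether or not there are cusps, and we only have to estimate one such cycle of minimal support. Exponential decay is the expected behaviour in this dimension; see the conjecture on minimal systoles in \cite[\S 1.1]{GHHT26}.

\subsection{Sketch of the Paper}

Section \ref{SecLinear} finds small integer solutions of sparse linear systems. Section \ref{SecStraight} straightens the triangulation, and is the only place where cusps appear. In Section \ref{SecTube} we construct the tube and settle the case $n\geq4$ by computing its volume. In Section \ref{SecThree} we settle the case $n=3$ by computing the area of its cross-section.

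Besides basic hyperbolic geometry and homology, we quote three textbook facts: the existence of cusp neighbourhoods, the volume bound for a straight simplex, and Dirichlet's approximation theorem.

\section{Systems of Linear Equations}\label{SecLinear}

The point of the following lemma is that the bound does not depend on the number of unknowns. It is needed only in dimension $3$.

\begin{lemma}\label{Linear}
Consider a finite homogeneous linear system with coefficients in $\{0,\pm1\}$. Suppose that every unknown occurs in at most three equations, and that at most $q$ unknowns occur in three. If a linear functional $\lambda$ is non-zero on some real solution, then it is non-zero on an integer solution whose entries have absolute value at most $3^{q+2}$.
\end{lemma}

\begin{proof}
Among the real solutions with $\lambda(z)\neq0$, choose $z$ with the fewest non-zero entries, say $N$. Set the other unknowns equal to zero, and change signs of unknowns so that all $N$ entries of $z$ are positive.

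The restricted system has no solution $w\neq 0$ with $\lambda(w)=0$, since subtracting a multiple of $w$ from $z$ would kill an entry without changing $\lambda(z)$. Its solution space is therefore the line through $z$, and is cut out by $N-1$ independent equations of the system. Let the $i$th of these have $k_i$ terms. No entry of $z$ vanishes, so $k_i\geq2$. Counting occurrences of unknowns gives $\sum k_i\leq 2N+q$, that is,
\[ \sum_{i=1}^{N-1}(k_i-2)\leq q+2. \]

An equation with two terms says that two unknowns are equal. Use all such equations to identify unknowns. What remains is an integer system with a one-dimensional solution space. It has a row for each $i$ with $k_i\geq3$, and that row has $\ell^1$-norm at most $k_i$. By Cramer's rule it has a non-zero solution whose entries are minors up to sign, the empty minor being $1$. A determinant is bounded by the product of the $\ell^1$-norms of its rows. So some non-zero multiple of $z$ has integer entries bounded by
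\[ \prod_{k_i\geq3}k_i\ \leq\ \prod_{k_i\geq 3}3^{k_i-2}\ \leq\ 3^{q+2}. \qedhere \]
\end{proof}

\section{Straight Simplices and Proper Homotopies}\label{SecStraight}

\begin{defn}[Triangulation]
A triangulation of $M$ is a homeomorphism to $M$ from a finite simplicial complex with a possibly empty set of \emph{ideal} vertices deleted. As in \cite{Scull21}, each simplex has at most one ideal vertex, and is \emph{semi-ideal} if it has one.
\end{defn}

No compatibility with the metric is assumed. Simplices with several ideal vertices can be handled by a barycentric subdivision. This multiplies $t$ by $(n+1)!$ and preserves the estimate $\log(1/R)\leq O(t+n\log n)$.

\begin{defn}[Straight Simplex]
Regard $\h^n$ as the hyperboloid in $\R^{n,1}$. The straight simplex on $v_0,\ldots,v_k\in\h^n$ is the map which sends the point with barycentric coordinates $(\mu_0,\ldots,\mu_k)$ to the point of $\h^n$ on the ray through $\sum\mu_iv_i$.
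\end{defn}

This map is smooth, and its image is the convex hull of the $v_i$. It is either an embedding or has rank less than $k$ everywhere. The construction commutes with isometries and with passing to faces.

\begin{theorem}[{\cite[\S 6.1]{Thurston78}, \cite[\S C.2]{BenedettiPetronio92}}]\label{SimplexVolume}
For $k\geq2$, a straight $k$-simplex has $k$-dimensional volume at most $\pi/(k-1)!$.
\end{theorem}

Suppose $M$ is given the structure of a locally finite simplicial complex, with no ideal vertices, and lift this structure to $\h^n$. The \emph{straightening map} $f\colon\h^n\to\h^n$ sends each simplex to the straight simplex on its vertices. Moving each $x$ at constant speed along the geodesic to $f(x)$ defines a homotopy from the identity to $f$. The \emph{track} of a simplex is the compact set which it sweeps out. The map and the homotopy are $\Gamma$-equivariant, so they descend to $M$ and to each of its covers. We use the same notation there.

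\begin{lemma}\label{Straighten}
Let $M$ have a triangulation with $t$ $n$-simplices, and let $E\subset M$ be compact. Then $M$ has a locally finite simplicial structure such that:
\begin{enumerate}
\item at most $nt$ of the $n$-simplices $\sigma$ of $M$ satisfy $f(\sigma)\cap E\neq\emptyset$;
\item each compact subset of $\h^n$ meets the tracks of only finitely many simplices;
\item $f$ is surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
By a \emph{cusp neighbourhood} we mean an open set $U\subset M$ with compact complement whose preimage in $\h^n$ is a disjoint union of open horoballs. It is empty if $M$ is closed. Since $M$ has finite volume, every compact subset of $M$ misses some cusp neighbourhood \cite[\S D.3]{BenedettiPetronio92}. If a simplex lies in $U$ then so does its track, because each lift lies in a single horoball and horoballs are convex.

Choose $U$ missing $E$. The closed star of an ideal vertex, with that vertex deleted, is a closed subset of $M$ of the form $L\times[0,\infty)$, where $L$ is the link. Rescale the second factor so that $L\times[1,\infty)\subset U$. Cut the star into prisms $\tau\times[j,j+1]$, where $\tau$ is an $(n-1)$-simplex of $L$ and $j=0,1,2,\ldots$. Using an ordering of the vertices of $L$, divide each prism into $n$ simplices in the usual way. Do this at every ideal vertex. At most $nt$ of the $n$-simplices of $M$ now fail to lie in $U$, which proves (1).

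Given a compact set $C\subset\h^n$, choose a cusp neighbourhood missing its projection. All but finitely many simplices of $M$ lie in this neighbourhood. So the tracks meeting $C$ belong to finitely many $\Gamma$-orbits, and (2) follows from proper discontinuity.

By (2) the homotopy is proper. Hence $f$ has degree one, which gives (3).
\end{proof}

\section{Radius and Volume of Tubes}\label{SecTube}

Let $g\in\Gamma$ represent a systole, with axis $A$ and translation length $R$. Put
\[ m=\lceil n/2\rceil,\qquad \delta=R^{1/m},\qquad e^r=\frac{1}{25n\delta}. \]
When $r>0$, let $\tilde T\subset\h^n$ be the open $r$-neighbourhood of $A$, which is convex, and let $T=\langle g\rangle\backslash\tilde T$. If $\rho$ is the distance from $A$ and $s$ is arc length along $A$, the metric is
\begin{equation}\label{Metric}
d\rho^2+\sinh^2\!\rho\; d\theta^2+\cosh^2\!\rho\; ds^2,
\end{equation}
where $d\theta^2$ is the round metric on $S^{n-2}$.

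\begin{theorem}[{Dirichlet, see \cite[Chapter II]{Schmidt80}}]\label{Dirichlet}
Given $\alpha_1,\ldots,\alpha_l\in\R$ and $0<\delta<1$, there is an integer $k$ with $1\leq k\leq\delta^{-l}$ such that each $k\alpha_j$ is within $\delta$ of an integer.
\end{theorem}

\begin{theorem}\label{Tube}
If $r>0$, then $h\tilde T\cap\tilde T=\emptyset$ for every $h\in\Gamma$ outside $\langle g\rangle$. In other words, the tube $T$ embeds in $M$.
\end{theorem}

\begin{proof}
For $x\in\h^n$ and a linear endomorphism $Z$ of $\R^{n,1}$, let $|Z|_x$ be the Euclidean (Frobenius) norm of the matrix of $Z$ in a Lorentz orthonormal basis $e_0=x,e_1,\ldots,e_n$. This does not depend on $e_1,\ldots,e_n$.

\emph{Step 1: some $a=g^k$ with $k\geq 1$ has $|a-I|_x\leq\frac14$ for all $x\in\tilde T$.}
The rotational part of $g$ lies in $SO(n-1)$, so it has $m-1$ rotation angles. By Theorem \ref{Dirichlet}, some power $a=g^k$ has all its rotation angles in $[-2\pi\delta,2\pi\delta]$ and has translation length $kR\leq\delta^{1-m}R=\delta$. Thus $a=\exp Z$ with $Z\in\mathfrak{so}(n,1)$, where in a suitable basis at any $p\in A$ the matrix of $Z$ has at most $2m$ non-zero entries, each bounded by $2\pi\delta$. Hence
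\[ |Z|_p\leq2\pi\delta\sqrt{n+1}\leq 5n\delta. \]

Let $x$ be at distance $\rho<r$ from $p\in A$, and let $B$ be the pure translation taking $p$ to $x$, so that $|Z|_x=|B^{-1}ZB|_p$. Take $e_0=p$, let $e_1$ point towards $x$, and put $u_\pm=(e_0\pm e_1)/\sqrt2$. The basis $u_+,u_-,e_2,\ldots,e_n$ computes the same norm $|\cdot|_p$, and in it $B=\mathrm{diag}(e^\rho,e^{-\rho},1,\ldots,1)$. So conjugation multiplies each entry of $Z$ by at most $e^\rho$, except for the $u_-$-coordinate of $Zu_+$. That coordinate is $-\langle Zu_+,u_+\rangle$, which vanishes because $Z$ is skew for the Lorentz form. Therefore $|Z|_x\leq5n\delta e^r=\frac15$, and $|a-I|_x\leq e^{1/5}-1<\frac14$.

\emph{Step 2: if $x\in\tilde T$, then every $c\in\Gamma$ with $|c-I|_x\leq\frac14$ preserves $A$.}
A loxodromic isometry preserves no geodesic other than its axis. So for any $h\in\Gamma$,
\begin{equation}\label{Axis}
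\text{if $hah^{-1}$ preserves $A$, then $h$ preserves $A$.}
\end{equation}
Suppose the claim fails. By discreteness there is a counterexample $c$ minimising $|c-I|_x$. The inverse of a Lorentz matrix is its transpose with some signs changed, so $c^{-1}$ and $a^{-1}$ are also within $\frac14$ of $I$. The identity
\[ cac^{-1}a^{-1}-I=\bigl((c-I)(a-I)-(a-I)(c-I)\bigr)c^{-1}a^{-1} \]
now gives
\[ |cac^{-1}a^{-1}-I|_x\leq 2\cdot\tfrac14\cdot\left(\tfrac54\right)^2|c-I|_x<|c-I|_x. \]
By minimality $cac^{-1}a^{-1}$ preserves $A$. Then so does $cac^{-1}$, and by \eqref{Axis} so does $c$. This is a contradiction.

\emph{Step 3: conclusion.}
Suppose $x\in\tilde T\cap h\tilde T$. Then $|hah^{-1}-I|_x=|a-I|_{h^{-1}x}\leq\frac14$, so $h$ preserves $A$ by Step 2 and \eqref{Axis}. The stabiliser of $A$ in $\Gamma$ acts freely and discretely on $A$, so it is infinite cyclic. It is generated by $g$ because $R$ is minimal. Hence $h\in\langle g\rangle$.
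\end{proof}

\begin{remark}
Although we shall not need it, the same element $a$ recovers the estimate for Margulis tubes in \cite{Scull21}. Its construction requires only $R<1$, and by \eqref{Metric} it moves a point at distance $\rho$ from $A$ by at most $\delta(\cosh\rho+2\pi\sinh\rho)<4\delta e^\rho$. So the $\epsilon$-thin part contains all points within $\frac1m\log(1/R)+\log\epsilon-\log4$ of the systole. This is Scull's estimate with $n$ replaced by $m\leq n$.
\end{remark}

From now on, whenever $r>0$, we give $M$ the simplicial structure of Lemma \ref{Straighten}, taking $E$ to be the closure of $T$.

\begin{proof}[Proof of Theorem \ref{Main} for $n\geq4$]
If $e^r<2$, then $R>(50n)^{-m}$ and we are done. Otherwise $R<1$ and
\[ 2\sinh r\geq \frac{e^r}{2}=\frac{1}{50nR^{1/m}}. \]
By \eqref{Metric}, $\vol(T)=bR\sinh^{n-1}r$, where $b$ is the volume of the unit ball in $\R^{n-1}$. That ball contains the $\ell^1$ unit ball, so $b\geq2^{n-1}/(n-1)!$.

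By Lemma \ref{Straighten}, the embedded tube $T$ is covered by the projections of at most $nt$ straight $n$-simplices. Theorem \ref{SimplexVolume} therefore gives $R(2\sinh r)^{n-1}\leq\pi nt$. Since $(n-1)/m\geq4/3$ for every $n\geq4$, we conclude that
\[ R^{-1/3}\leq R^{1-(n-1)/m}\leq\pi nt\,(50n)^{n-1}\leq(50n)^n\,t. \qedhere \]
\end{proof}

\section{The Three-Dimensional Case}\label{SecThree}

Now let $n=3$, so that $e^r=1/(75\sqrt R)$. We may assume $r>0$, since otherwise $R\geq75^{-2}$. The volume of $T$ stays bounded as $R\to0$, but the area $2\pi(\cosh r-1)$ of its meridian disc does not.

We work in the open solid torus $X=\langle g\rangle\backslash\h^3$. It contains $T$, and it inherits a simplicial structure and a straightening map $f$. The group $H_2(X,X-T;\Z)\cong\Z$ is generated by any meridian disc of radius at least $r$.

\begin{defn}[Relative Cycle]
A simplex $\sigma$ of $X$ is \emph{deep} if $f(\sigma)$ meets $T$. A \emph{relative cycle} is a real linear combination $z$ of oriented deep triangles whose boundary has coefficient zero on every deep edge. Its \emph{degree} is the class of $f(z)$ in $H_2(X,X-T;\R)\cong\R$.
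\end{defn}

The degree is linear in $z$, and is an integer if $z$ has integer coefficients. By Lemma \ref{Straighten}(2) there are finitely many deep simplices. We have no bound on their number, since one straightened triangle of $M$ may cross the tube many times. The following lemma is the substitute.

\begin{lemma}\label{Triangles}
At most $6t$ triangles of $X$ have three deep edges. The parts of the straightened triangles of $X$ which lie in $T$ have total area at most $6\pi t$, counted with multiplicity.
\end{lemma}

\begin{proof}
At most $3t$ tetrahedra of $M$ meet the tube after straightening. Each has four faces and each triangle lies in two tetrahedra, so at most $6t$ triangles of $M$ meet the tube after straightening. Fix one of them, and let $\Delta\subset\h^3$ be a straightened lift.

The triangles of $X$ above it correspond to the cosets $\langle g\rangle h$ in $\Gamma$, and $h^{-1}$ carries $h\Delta\cap\tilde T$ to $\Delta\cap h^{-1}\tilde T$. By Theorem \ref{Tube}, the sets $h^{-1}\tilde T$ for different cosets are disjoint. So these triangles contribute a total area of at most $\mathrm{area}(\Delta)\leq\pi$.

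Moreover, any two of the sets $h^{-1}\tilde T$, being open, convex and disjoint, lie strictly on opposite sides of some plane. Two vertices of $\Delta$ lie in the same closed half-space of that plane, so the edge joining them misses one of the two sets. Hence at most one of the sets $h^{-1}\tilde T$ meets all three edges of $\Delta$.
\end{proof}

\begin{lemma}\label{SmallCycle}
There is a relative cycle of non-zero degree whose coefficients are integers of absolute value at most $3^{6t+2}$.
\end{lemma}

\begin{proof}
Let $Y\subset X$ be the subcomplex of simplices whose tracks miss $T$. By Lemma \ref{Straighten}(2) it contains all but finitely many simplices, so it contains the boundary of a sufficiently large meridian disc. Represent the class of this disc in $H_2(X,Y)$ by a simplicial chain. As maps of pairs $(X,Y)\to(X,X-T)$, the identity and $f$ are homotopic. So $f$ takes this chain to a generator of $H_2(X,X-T;\Z)$. Discarding the triangles which are not deep leaves a relative cycle of degree $\pm1$.

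The relative cycles are the solutions of a linear system with an unknown for each deep triangle, an equation for each deep edge, and coefficients in $\{0,\pm1\}$. Each unknown occurs in at most three equations, and by Lemma \ref{Triangles} at most $6t$ occur in three. Now apply Lemma \ref{Linear}, taking $\lambda$ to be the degree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main} for $n=3$]
Let $z$ be the cycle of Lemma \ref{SmallCycle}. For a smooth function $\psi\colon[0,\infty)\to[0,1]$ with compact support in $(0,r)$, consider the $2$-form
\[ \omega=\psi(\rho)\sinh\rho\; d\rho\wedge d\theta. \]
It is invariant under $g$, so it descends to $X$. It is closed and supported in $T$, so its integral over $f(z)$ is $\deg z$ times its integral over a meridian disc. By \eqref{Metric} it has norm at most $1$ everywhere. Since $|\deg z|\geq1$, Lemmas \ref{Triangles} and \ref{SmallCycle} give
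\[ 2\pi\int_0^r\psi(\rho)\sinh\rho\,d\rho\ \leq\ \Bigl|\int_{f(z)}\omega\Bigr|\ \leq\ 3^{6t+2}\cdot6\pi t. \]
Letting $\psi$ increase to $1$ on $(0,r)$, we obtain $2\cosh r-2\leq54\,t\,3^{6t}$. Hence
\[ R^{-1/2}=75e^r\leq75\cdot56\,t\,3^{6t}=4200\,t\,3^{6t}. \qedhere \]
\end{proof}

\end{document}
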